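\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{Quenched and Annealed Rank-One HCIZ Integrals\\ by Integration by Parts}
\author{Claude}
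\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A,B$ be independent bi-unitarily invariant matrices with deterministic, bounded singular values. Collins, Delporte, Nagatsu and Toriumi showed that the rank-one spherical integral of $(BA)^*(BA)\otimes\Id_N$ is governed by free multiplicative convolution when it is quenched, and by classical multiplicative convolution when it is annealed.
We give a short proof of this theorem from the definitions.
One integration by parts formula, applied twice, replaces the Guionnet--Ma\"{\i}da asymptotics, the Weingarten calculus and concentration of measure.
In both applications the test function is the error to be estimated, so the formula bounds the mean square of that error directly.
\end{abstract}

\section{Introduction}

When one of its two matrix arguments is a rank-one projection, the Harish-Chandra--Itzykson--Zuber (HCIZ) integral \cite{HC57,IZ80} becomes the Laplace transform of a quadratic form on the sphere,
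\begin{align*}
  I_D(t;H)=\E_x\exp\{Dt\,x^*Hx\}.
\end{align*}
Here $H\in M_D(\C)$ is Hermitian and $x$ is a uniform unit vector in $\C^D$.
For large $D$ and small $t$, the free energy $D^{-1}\log I_D(t;H)$ is close to a primitive of the $R$-transform of the spectral measure of $H$.
Collins \cite{Col03} proved this coefficientwise, and Guionnet and Ma\"{\i}da \cite{GM05} proved it as a limit of functions.

For random $H$, the expectation over $H$ can be applied to $\log I_D$ or to $I_D$. These choices lead to the quenched and the annealed free energy.
Collins, Delporte, Nagatsu and Toriumi \cite{CDNT26} found a model in which the choice separates free from classical multiplicative convolution. The purpose of this paper is to simplify the proof of their theorem.

\subsection*{Main results}

Take independent bi-unitarily invariant $N\times N$ matrices $A_N,B_N$ whose singular values are deterministic and at most $M$. Assume that $A_N^*A_N$ and $B_N^*B_N$ have limiting spectral measures $\mu_A$ and $\mu_B$, and put $H_N=(B_NA_N)^*(B_NA_N)$.
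Theorem~\ref{thm:main} states that, for real $|t|<M^{-4}$,
\begin{align*}
  \frac1{N^2}\E\log I_{N^2}(t;H_N\otimes\Id_N)&\longrightarrow\int_0^tR_{\mu_A\boxtimes\mu_B}(s)\dd s,\\
  \frac1{N^2}\log\E I_{N^2}(t;H_N\otimes\Id_N)&\longrightarrow\int_0^tR_{\mu_A\circledast\mu_B}(s)\dd s,
\end{align*}
where $\boxtimes$ is free and $\circledast$ is classical multiplicative convolution. The second limit exceeds the first by $\frac{t^2}2\Var(\mu_A)\Var(\mu_B)+O(t^3)$.
This is the main result of \cite{CDNT26}, stated there as Corollary~5.5 for $t$ near $0$.

We also recover the exact annealed identity and the limit for tensor products with a global Haar vector \cite[Theorems~4.2 and~5.1]{CDNT26}, including the larger parameter domain under edge convergence.
The further results of that paper, on exponential concentration, the $S$-transform, product-state vectors and matrix products with three or more factors, are not treated here.

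In \cite{CDNT26}, both limits rest on \cite[Theorem~2]{GM05}. The typical spectrum of $H_N$ is found from the asymptotics of the Weingarten function \cite{CS06}, M\"obius inversion on non-crossing partitions, and concentration on the unitary group.
One can shorten that argument by quoting Voiculescu's asymptotic freeness theorem \cite{Voi91}, but nearly all of the work then lies in the two quoted theorems.
We assume neither of them. Each is obtained from a single application of the infinitesimal form of unitary invariance, Proposition~\ref{prop:ibp}.

The main simplification concerns the spherical integral. Let $\langle\cdot\rangle$ be the average over the sphere with weight proportional to $e^{Ds\,x^*Hx}$, and let $z$ be a real number to the left or right of the spectrum of $H$. Put $y=x^*(z-H)^{-1}x$ and $\Delta=x^*Hx-(z-1/s)$.
The exact identity~\eqref{eq:key} below has the form
\begin{align*}
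  s\,\langle y\,\Delta^2\rangle=\bigl(G_{\mu_H}(z)-s\bigr)\langle\Delta\rangle+O(1/D),
\end{align*}
where $G$ denotes the Cauchy transform.
The weight $y$ has constant sign and is bounded away from zero.
If $z$ is the point where the limiting Cauchy transform equals $s$, then $\Delta$ must therefore be small. In other words, the derivative $\langle x^*Hx\rangle$ of the free energy tends to $z-1/s$, which is the definition of $R(s)$.

By comparison, the proof in \cite{GM05} represents $x$ by a Gaussian vector, approximates the integral at a saddle point depending on the dimension, proves that this point converges, and identifies the resulting expression with a primitive of $R$.
The proof of Guionnet and Husson \cite{GH22}, which also covers large parameters, uses large deviations for Dirichlet laws, a variational problem and a discretization of the spectrum.
None of these steps is needed here. We are not aware of an earlier derivation of the rank-one limit from~\eqref{eq:key}.

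The integration by parts formula itself is classical; it is the source of the Schwinger--Dyson equations on the unitary group.
These equations are applied to full-rank HCIZ integrals in \cite{CGM09}, and are combined with concentration of measure to prove asymptotic freeness in \cite[Section~5.4]{AGZ10}.
The closest precedent for our use of the formula is the work of Pastur and Vasilchuk \cite{PV00} on sums of matrices, where it yields both resolvent equations and variance bounds; see \cite{Vas01} for products.
Our Proposition~\ref{prop:free} is a variant of these arguments. Working with centered words lets one induction control the mean and the fluctuations together, and leaves no limiting equation to solve.
Hadwin, Li and Shen \cite{HLS08} obtained mean-square bounds for such words by a longer elementary count of indices.
Testing an approximate equation against its own error is also a familiar device in Stein's method \cite{Cha05}.
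Finally, the transposition argument in Proposition~\ref{prop:transpose} is that of \cite[Proposition~4.1]{CDNT26}, slightly shortened.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} contains the definitions and the integration by parts formula.
We apply the formula to the spherical integral in Section~\ref{sec:spherical}.
Section~\ref{sec:products} applies it to the spectrum of a matrix product, and then compares that product with a tensor product.
The main theorem is deduced in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

On $M_D(\C)$, the normalized trace is $\tr=D^{-1}\Tr$, the operator norm is $\norm{\cdot}$, and the matrix units are $E_{ij}$.
The empirical spectral measure of a Hermitian matrix $H$ is $\mu_H$, and the $n$th moment of a measure $\mu$ is $m_n(\mu)$.
Bi-unitary invariance of a random matrix $X$ means that $UXV\eqd X$ for all fixed unitaries $U,V$.
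Random measures converge \emph{weakly in probability} if their integrals against each bounded continuous function converge in probability. On a fixed compact interval it is enough to check this for moments, by polynomial approximation.

\subsection{Transforms and convolutions}

Let $\mu$ be a probability measure on $[\ell,r]$, where $\ell<r$, and let $G_\mu(z)=\int(z-\lambda)^{-1}\dd\mu(\lambda)$.
This function is negative on $(-\infty,\ell)$, positive on $(r,\infty)$, strictly decreasing on both half-lines, and vanishes at infinity. Hence
\begin{align*}
  \mathcal D_\mu^{\ell,r}=G_\mu(\R\setminus[\ell,r])\cup\{0\}
\end{align*}
is an open interval.
Since $G_\mu(z)\ge1/(z-\ell)$ for $z>r$ and $G_\mu(z)\le1/(z-r)$ for $z<\ell$,
\begin{align}\label{eq:domain}
  \Bigl(-\frac1{r-\ell},\frac1{r-\ell}\Bigr)\subset\mathcal D_\mu^{\ell,r}.
\end{align}
For nonzero $s\in\mathcal D_\mu^{\ell,r}$, the $R$-transform is
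\begin{align}\label{eq:R}
  R_\mu(s)=z-\frac1s,\qquad\text{where } z\in\R\setminus[\ell,r]\text{ and }G_\mu(z)=s.
\end{align}
Inverting the expansion of $G_\mu$ at infinity gives
\begin{align}\label{eq:R-expansion}
  R_\mu(s)=m_1(\mu)+\Var(\mu)\,s+O(s^2).
\end{align}

\begin{definition}[multiplicative convolutions]
Let $\mu,\nu$ be compactly supported probability measures on $[0,\infty)$.
The classical convolution $\mu\circledast\nu$ is the image of the product measure under multiplication.

A \emph{centered word} of length $p\ge1$ in two noncommuting variables is a product $w=w_1\cdots w_p$ whose factors alternate between two types: polynomials in the first variable with $\mu$-mean zero, and polynomials in the second variable with $\nu$-mean zero. Either type may come first.
Positive elements $\mathsf a,\mathsf b$ with laws $\mu,\nu$, in a $C^*$-algebra with tracial state $\tau$, are \emph{free} if $\tau(w(\mathsf a,\mathsf b))=0$ for every centered word.
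For such a pair, $\mu\boxtimes\nu$ is the law of $\mathsf a^{1/2}\mathsf b\,\mathsf a^{1/2}$. Thus $m_n(\mu\boxtimes\nu)=\tau((\mathsf a\mathsf b)^n)$.
\end{definition}

\subsection{Rank-one spherical integrals}

For Hermitian $H\in M_D(\C)$ and real $s$, write
\begin{align*}
  F(s;H)=\frac1D\log I_D(s;H),\qquad
  \langle f\rangle=\frac{\E_x\bigl[f(x)\,e^{Ds\,x^*Hx}\bigr]}{I_D(s;H)}.
\end{align*}
The function $F(\cdot\,;H)$ depends only on the eigenvalues of $H$, and
\begin{align}\label{eq:derivative}
  F(0;H)=0,\qquad F'(s;H)=\langle x^*Hx\rangle.
\end{align}

\subsection{Integration by parts}

For an entire function $f$ on $M_D(\C)$, let $\partial_{ij}f(a)$ be its derivative at $a$ in the direction $[E_{ij},a]=E_{ij}a-aE_{ij}$.
The operator $\partial_{ij}$ obeys the product and chain rules. It acts entrywise on matrix-valued functions.

\begin{proposition}[integration by parts]\label{prop:ibp}
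Let $a\in M_D(\C)$ be a bounded random matrix with $UaU^*\eqd a$ for every unitary $U$. Then $\E\,\partial_{ij}f(a)=0$ for every entire $f$ and all $i,j$.
\end{proposition}

\begin{proof}
If $K$ is skew-Hermitian, then $\E f(e^{\varepsilon K}ae^{-\varepsilon K})$ does not depend on $\varepsilon\in\R$.
Differentiating at $0$ gives $\E\,\mathrm df_a([K,a])=0$.
This equation is complex linear in $K$, and the skew-Hermitian matrices span $M_D(\C)$ over $\C$. It therefore holds for $K=E_{ij}$.
\end{proof}

Sums over the indices will be evaluated by the two rules
\begin{align}\label{eq:contract}
  \sum_{i,j}(XE_{ij}Y)_{ij}=\Tr X\,\Tr Y,\qquad
  \sum_{i,j}X_{ij}\Tr(E_{ij}Y)=\Tr(XY),
\end{align}
which follow from $(XE_{ij}Y)_{ij}=X_{ii}Y_{jj}$ and $\Tr(E_{ij}Y)=Y_{ji}$.

\section{Spherical integrals and the \texorpdfstring{$R$}{R}-transform}
\label{sec:spherical}

We first apply Proposition~\ref{prop:ibp} to the projection onto a uniform unit vector.

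\begin{proposition}\label{prop:energy}
Let $H\in M_D(\C)$ be Hermitian with spectrum in $[\ell,r]$. For $z\in\R\setminus[\ell,r]$ and real $s\ne0$,
\begin{align*}
  \Bigl|F'(s;H)-\Bigl(z-\frac1s\Bigr)\Bigr|^2\le C\Bigl(|G_{\mu_H}(z)-s|+\frac1D\Bigr),
\end{align*}
where $C$ depends only on $\ell,r,z,s$.
\end{proposition}

\begin{proof}
Let $P=xx^*$, $W=(z-H)^{-1}$ and $g=\tr W=G_{\mu_H}(z)$. Consider the following functions of $P$:
\begin{align*}
  q=\Tr(PH),\qquad y=\Tr(PW),\qquad u=1+y(q-z),\qquad \Delta=q-z+\frac1s.
\end{align*}
We have $\partial_{ij}(PW)=E_{ij}PW-PE_{ij}W$ and $\partial_{ij}q=\Tr\bigl(E_{ij}(PH-HP)\bigr)$.
Since $P$ is a rank-one projection and $WH=zW-\Id_D$, the rules~\eqref{eq:contract} give
\begin{align*}
  \sum_{i,j}\partial_{ij}(PW)_{ij}&=D(y-g),\\
  \sum_{i,j}(PW)_{ij}\,\partial_{ij}q&=\Tr(PWPH)-\Tr(PWH)=yq-(zy-1)=u.
\end{align*}
Apply Proposition~\ref{prop:ibp} to $f(P)=(PW)_{ij}\,\Delta\,e^{Dsq}$, sum over $i,j$, and divide by $D\,I_D(s;H)$. The result is
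\begin{align*}
  \bigl\langle(y-g+su)\Delta\bigr\rangle+\frac{\langle u\rangle}D=0.
\end{align*}
As $y+su=s+sy\Delta$, this says
\begin{align}\label{eq:key}
  s\,\langle y\,\Delta^2\rangle=(g-s)\langle\Delta\rangle-\frac{\langle u\rangle}D.
\end{align}
Now $q=x^*Hx$ lies in $[\ell,r]$, and $y=x^*Wx$ lies between $1/(z-\ell)$ and $1/(z-r)$, two nonzero numbers of the same sign.
Thus $y$ has constant sign, and $|\Delta|$, $|u|$ and $1/|y|$ are bounded in terms of $\ell,r,z,s$.
Equation~\eqref{eq:key} then gives $\langle\Delta\rangle^2\le\langle\Delta^2\rangle\le C(|g-s|+1/D)$. By~\eqref{eq:derivative}, this is the claim.
\end{proof}

Integration in $s$ yields the limit of Guionnet and Ma\"{\i}da for uniformly bounded matrices, in a form that allows random spectra.

\begin{theorem}[rank-one asymptotics]\label{thm:rank-one}
Let $H_N$ be random Hermitian matrices of dimensions $D_N\to\infty$, with spectra in $[\ell,r]$. Suppose that $\mu_{H_N}$ converges weakly in probability to a deterministic measure $\nu$. Then, for every $t\in\mathcal D_\nu^{\ell,r}$,
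\begin{align*}
  F(t;H_N)\longrightarrow\int_0^tR_\nu(s)\dd s\qquad\text{in }L^1.
\end{align*}
\end{theorem}

\begin{proof}
For nonzero $s$ between $0$ and $t$, choose $z\in\R\setminus[\ell,r]$ with $G_\nu(z)=s$.
The variables $G_{\mu_{H_N}}(z)$ are uniformly bounded and tend to $s$ in probability. By Proposition~\ref{prop:energy} and~\eqref{eq:R},
\begin{align*}
  \varepsilon_N(s):=\E\,|F'(s;H_N)-R_\nu(s)|\longrightarrow0.
\end{align*}
By~\eqref{eq:derivative}, $F'(s;H_N)$ lies in $[\ell,r]$. So does its limit $R_\nu(s)$, and hence $\varepsilon_N(s)\le r-\ell$.
The $L^1$ distance in the statement is at most $|\int_0^t\varepsilon_N(s)\dd s|$, which tends to $0$ by dominated convergence.
\end{proof}

\section{Products of two matrices}
\label{sec:products}

\subsection{The typical spectrum}

The second application of Proposition~\ref{prop:ibp} proves the case of Voiculescu's theorem that we need. The error used as a test function is now the trace of a centered word.

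\begin{proposition}\label{prop:free}
Let $a_N,b_N\in M_N(\C)$ be independent positive semidefinite random matrices with norms bounded by a constant. Suppose that $Ua_NU^*\eqd a_N$ for every unitary $U$, and that $\mu_{a_N}\to\mu$ and $\mu_{b_N}\to\nu$ weakly in probability, with $\mu,\nu$ deterministic. Then, for every $n$,
\begin{align*}
  \tr\bigl((a_Nb_N)^n\bigr)\longrightarrow m_n(\mu\boxtimes\nu)\qquad\text{in }L^2.
\end{align*}
\end{proposition}

\begin{proof}
Every polynomial in two noncommuting variables is a constant plus a linear combination of centered words. To see this, split each factor of an alternating product into its mean and a centered part, and use induction on the number of factors.
For the polynomial $(ab)^n$, evaluation at a free pair shows that the constant is $m_n(\mu\boxtimes\nu)$.
It is therefore enough to prove that
\begin{align*}
  T:=\tr w\longrightarrow0\quad\text{in }L^2
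\end{align*}
for every centered word $w=w_1\cdots w_p$, evaluated at $(a_N,b_N)$.
We use induction on $p$. The case $p=1$ follows from the convergence of $\mu_{a_N}$ and $\mu_{b_N}$.

If $p\ge3$ is odd, then $w_p$ and $w_1$ are polynomials in the same variable. Write $w_pw_1=v+c$, with $v$ centered and $c$ constant. Then
\begin{align*}
  T=\tr(v\,w_2\cdots w_{p-1})+c\tr(w_2\cdots w_{p-1}),
\end{align*}
and the induction hypothesis applies to both terms.

If $p$ is even, cyclicity of the trace lets us assume that $w_1,w_3,\ldots$ are the polynomials in $a_N$. Condition on $b_N$ and differentiate in $a_N$.
Then $\partial_{ij}w_k$ is $[E_{ij},w_k]$ for odd $k$ and $0$ for even $k$, so
\begin{align*}
  \partial_{ij}w=\sum_{k=0}^{p-1}(-1)^k\,w_1\cdots w_k\,E_{ij}\,w_{k+1}\cdots w_p.
\end{align*}
Since $a_N,b_N$ are Hermitian, $\overline T=\tr(w_p^*\cdots w_1^*)$ is also the trace of a polynomial in $a_N,b_N$.
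The same rule gives $\partial_{ij}\overline T=N^{-1}\Tr(E_{ij}Q)$, where $Q$ is a signed sum of the $p$ cyclic rearrangements of $w_p^*\cdots w_1^*$. In particular, $\norm Q$ is bounded uniformly in $N$.

Apply Proposition~\ref{prop:ibp} to the product of the entry $w_{ij}$ and $\overline T$. Summing over $i,j$ by~\eqref{eq:contract} and dividing by $N^2$, we obtain
\begin{align*}
  \E|T|^2+\sum_{k=1}^{p-1}(-1)^k\,\E\bigl[\tr(w_1\cdots w_k)\,\tr(w_{k+1}\cdots w_p)\,\overline T\,\bigr]+\frac{\E\tr(wQ)}{N^2}=0.
\end{align*}
All the normalized traces here are uniformly bounded, and $\tr(w_1\cdots w_k)\to0$ in $L^2$ for $1\le k<p$ by induction. Hence $\E|T|^2\to0$.
\end{proof}

\subsection{Comparison with the tensor product}

The next statement is the exact annealed identity of \cite[Theorem~4.2]{CDNT26}.

\begin{proposition}\label{prop:transpose}
Let $A,B\in M_N(\C)$ be independent random matrices, with $A$ bi-unitarily invariant. Then, for every real $t$,
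\begin{align}\label{eq:exact}
  \E I_{N^2}\bigl(t;(BA)^*(BA)\otimes\Id_N\bigr)=\E I_{N^2}\bigl(t;B^*B\otimes A^*A\bigr)
\end{align}
as an equality in $[0,\infty]$.
\end{proposition}

\begin{proof}
A bi-unitarily invariant matrix has the same law as its transpose. Indeed, by the singular value decomposition it has the law of $U\Sigma V$, with $\Sigma$ diagonal, $U,V$ Haar unitary, and all three independent. This is also the law of $V^{\mathsf T}\Sigma U^{\mathsf T}$.

Let $\xi=\sum_{i,j}Z_{ij}\,e_i\otimes e_j$ be a uniform unit vector in $\C^N\otimes\C^N$, independent of $(A,B)$.
Both $Z$ and $AZ$ are bi-unitarily invariant, so
\begin{align*}
  AZ\eqd(AZ)^{\mathsf T}=Z^{\mathsf T}A^{\mathsf T}\eqd ZA^{\mathsf T}.
\end{align*}
Since $B$ is independent of $(A,Z)$, it follows that $BAZ\eqd BZA^{\mathsf T}$.
These are the coefficient matrices of $(BA\otimes\Id_N)\xi$ and $(B\otimes A)\xi$. Taking the expectation of $\exp\{N^2t\norm{\cdot}^2\}$ for each of these two vectors gives~\eqref{eq:exact}.
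\end{proof}

\section{The two orders of averaging}
\label{sec:main}

We can now prove \cite[Corollary~5.5]{CDNT26}. Only one of the two matrices has to be invariant.

\begin{theorem}[quenched and annealed limits]\label{thm:main}
Let $A_N,B_N\in M_N(\C)$ be independent random matrices with deterministic singular values in $[0,M]$, where $M>0$, and let $A_N$ be bi-unitarily invariant.
Suppose that $\mu_{A_N^*A_N}\to\mu_A$ and $\mu_{B_N^*B_N}\to\mu_B$ weakly, and put $H_N=(B_NA_N)^*(B_NA_N)$.
Then, for every real $t$ with $|t|<M^{-4}$,
\begin{align}
  \lim_{N\to\infty}\frac1{N^2}\E\log I_{N^2}(t;H_N\otimes\Id_N)&=\int_0^tR_{\mu_A\boxtimes\mu_B}(s)\dd s,\label{eq:quenched}\\
  \lim_{N\to\infty}\frac1{N^2}\log\E I_{N^2}(t;H_N\otimes\Id_N)&=\int_0^tR_{\mu_A\circledast\mu_B}(s)\dd s.\label{eq:annealed}
\end{align}
As $t\to0$, the second limit minus the first equals
\begin{align}\label{eq:gap}
  \frac{t^2}2\Var(\mu_A)\Var(\mu_B)+O(t^3).
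\end{align}
In particular, this difference is positive for small $t\ne0$ unless $\mu_A$ or $\mu_B$ is a point mass.
\end{theorem}

\begin{proof}
We use Theorem~\ref{thm:rank-one} twice, in dimension $N^2$ and with $[\ell,r]=[0,M^4]$. By~\eqref{eq:domain}, every $|t|<M^{-4}$ is allowed.

Put $a_N=A_NA_N^*$ and $b_N=B_N^*B_N$. Then $a_N$ is invariant in law under unitary conjugation, $\mu_{a_N}=\mu_{A_N^*A_N}$, and $\tr(H_N^n)=\tr((a_Nb_N)^n)$.
By Proposition~\ref{prop:free}, the measure $\mu_{H_N\otimes\Id_N}=\mu_{H_N}$ converges to $\mu_A\boxtimes\mu_B$ weakly in probability. Theorem~\ref{thm:rank-one} gives~\eqref{eq:quenched}.

The matrix $K_N=B_N^*B_N\otimes A_N^*A_N$ has the deterministic spectral measure $\mu_{A_N^*A_N}\circledast\mu_{B_N^*B_N}$, which converges to $\mu_A\circledast\mu_B$.
Hence $F(t;K_N)$ is deterministic, and by~\eqref{eq:exact} it equals $N^{-2}\log\E I_{N^2}(t;H_N\otimes\Id_N)$. Theorem~\ref{thm:rank-one} gives~\eqref{eq:annealed}.

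Finally, let $\alpha,\beta$ be the means of $\mu_A,\mu_B$, and let $v_A,v_B$ be their variances. Both convolutions have mean $\alpha\beta$.
Expanding $\tau(\mathsf{abab})$ in the centered elements $\mathsf a-\alpha$ and $\mathsf b-\beta$, and using freeness and traciality, gives
\begin{align*}
  m_2(\mu_A\boxtimes\mu_B)=\alpha^2\beta^2+\beta^2v_A+\alpha^2v_B,
  \qquad\text{whereas}\qquad
  m_2(\mu_A\circledast\mu_B)=(\alpha^2+v_A)(\beta^2+v_B).
\end{align*}
The two variances thus differ by $v_Av_B$, and~\eqref{eq:gap} follows from~\eqref{eq:R-expansion}.
\end{proof}

Theorem~\ref{thm:rank-one} also gives the general tensor-product limit \cite[Theorem~5.1]{CDNT26}.
Write $\mathcal D_\nu$ for the union of the sets $\mathcal D_\nu^{\ell,r}$ over all $\ell<\min\supp\nu$ and $r>\max\supp\nu$.

\begin{corollary}[tensor products]\label{cor:tensor}
Fix $k$ and $M>0$. Let $X_{1,N},\ldots,X_{k,N}\in M_N(\C)$ be random matrices, not necessarily independent, with $\PP(\max_i\norm{X_{i,N}}\le M)\to1$. Suppose that each $\mu_{X_{i,N}^*X_{i,N}}$ converges weakly in probability to a deterministic measure $\mu_i$.
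Put $K_N=\bigotimes_{i=1}^kX_{i,N}^*X_{i,N}$ and $\nu=\mu_1\circledast\cdots\circledast\mu_k$. Then, for real $|t|<M^{-2k}$,
\begin{align*}
  F(t;K_N)\longrightarrow\int_0^tR_\nu(s)\dd s\qquad\text{in probability}.
\end{align*}
If the extreme eigenvalues of each $X_{i,N}^*X_{i,N}$ converge in probability to the edges of $\supp\mu_i$, the same limit holds for all $t\in\mathcal D_\nu$.
\end{corollary}

\begin{proof}
We may change the matrices on events of vanishing probability, so we assume that all $\norm{X_{i,N}}\le M$.
Each moment of $\mu_{K_N}$ is the product of the corresponding moments of the factors, so $\mu_{K_N}\to\nu$ weakly in probability. Theorem~\ref{thm:rank-one} with $[\ell,r]=[0,M^{2k}]$ gives the first assertion.

For the second, choose $\ell<\min\supp\nu$ and $r>\max\supp\nu$ with $t\in\mathcal D_\nu^{\ell,r}$.
The extreme eigenvalues of $K_N$ are products of those of the factors, so they converge in probability to the edges of $\supp\nu$.
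The spectrum of $K_N$ therefore lies in $[\ell,r]$ outside an event of vanishing probability. Replace $K_N$ by $r\Id$ on that event and apply Theorem~\ref{thm:rank-one}.
\end{proof}

For $k=2$, this corollary and~\eqref{eq:exact} extend~\eqref{eq:annealed} to all $t\in\mathcal D_{\mu_A\circledast\mu_B}$ under edge convergence. Without an assumption on the edges, the radius $M^{-4}$ in Theorem~\ref{thm:main} cannot be increased.

\begin{example}
Let $A_N$ and $B_N$ each have one singular value equal to $1$ and all others equal to $0$. Then $M=1$ and $\mu_A=\mu_B=\delta_0$, so the right-hand side of~\eqref{eq:annealed} vanishes.
By~\eqref{eq:exact}, the annealed integral is $\E_x\exp\{Dt|x_1|^2\}$ with $D=N^2$.
For $0<\theta<1$ we have $\PP(|x_1|^2\ge\theta)=(1-\theta)^{D-1}$, so its normalized logarithm is at least $t\theta+\log(1-\theta)$.
If $t>1$, the choice $\theta=1-1/t$ gives the positive lower bound $t-1-\log t$, and~\eqref{eq:annealed} fails.
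\end{example}

\end{document}
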